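\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\ensuremath{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathscr O}
\renewcommand{\phi}{\varphi}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
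\newcommand{\sF}{\mathscr F}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Discreteness and accumulation of jumping numbers]{Discreteness and accumulation of non-\Q-Gorenstein jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the jumping numbers of the de Fernex--Hacon multiplier ideals on a normal complex variety $X$. If $X$ is a threefold, we prove that they are discrete for every ideal if and only if an explicit finite system of linear equations, read off from one resolution, is solvable. This holds whenever the transversal surface singularities of $X$ have no cycles in their resolution graphs, but it fails in general.

In any dimension $n$, if $K_X$ fails to be \Q-Cartier along a set of dimension $d$, we show that the jumping numbers have order type $\omega^r$ with $1\le r\le d+1\le n-1$. Every such triple $(n,d,r)$ occurs. It occurs on a variety with rational singularities if and only if $d\le n-3$.
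\end{abstract}

\maketitle

\section{Introduction}

Let $(X,Z)$ be a \emph{pair}, that is, a normal complex variety together with a closed subscheme $Z\ne X$. De Fernex and Hacon~\cite{dFH09} defined multiplier ideals $\cJ(X,tZ)$, $t\ge0$, without any hypothesis on the canonical divisor. A number $\xi>0$ is a \emph{jumping number} if $\cJ(X,\xi Z)\ne\cJ(X,tZ)$ for all $t<\xi$, and we write $\Xi(X,Z)$ for the set of these numbers. When $K_X$ is \Q-Cartier, one resolution computes all the multiplier ideals, so that $\Xi(X,Z)$ is discrete. It was asked in~\cite[Rem.~4.10]{dFH09} whether discreteness persists in general.

Urbinati~\cite{Urb12} proved that it does for projective varieties with isolated or log terminal singularities, and Boucksom, de Fernex, Favre and Urbinati~\cite{BdFFU15} settled the numerically \Q-Gorenstein case. Graf~\cite[Thms.~1.4, 1.5]{Gra16} obtained discreteness if $K_X$ is \Q-Cartier off a finite set, and hence for threefolds with rational singularities off a finite set. By Graf and Schwede~\cite{GS18}, finite generation of the anticanonical algebra off a finite set is enough. In the other direction, Hacon and Urbinati~\cite[Thm.~1.2]{HU26} recently found a normal fourfold, with non-rational singularities, and an ideal whose jumping numbers include $1-1/(9k)$ for all $k\ge1$.

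These results leave three questions. What happens on an arbitrary threefold? Do rational singularities imply discreteness in higher dimensions? How far from discrete can $\Xi(X,Z)$ be? We answer all three.

Our answer for threefolds involves a finite system of linear equations whose coefficients are intersection numbers on a resolution. We call $X$ \emph{balanced} if the system is solvable; see Definition~\ref{dfn:bal}. Roughly, the condition says that the numerical pullback of $K_X$, which exists off a finite set, can be made numerically trivial on the union of the exceptional divisors lying over curves.

\begin{thm}[Characterization of discreteness in dimension three]\label{thm:three}
For a normal threefold $X$, the following are equivalent.
\begin{enumerate}
\item The set $\Xi(X,Z)$ is discrete for every $Z$.
\item The set $\Xi(X,\Sing X)$ is discrete, where $\Sing X$ has its reduced structure.
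\item The threefold $X$ is balanced.
\end{enumerate}
\end{thm}

\begin{cor}[Discreteness in the absence of cycles]\label{cor:tree}
Let $X$ be a normal threefold. Assume that over a general point of each curve in $\Sing X$, the dual graph of the fibre of a log resolution is a tree. Then $\Xi(X,Z)$ is discrete for every $Z$.
\end{cor}

The curves in these fibres may have any genus. For rational singularities the fibres are trees of rational curves, so the corollary contains~\cite[Thm.~1.5]{Gra16}.

\begin{dfn}[Rank]
For $S\subset\R$, put $S^{(0)}=S$ and let $S^{(i+1)}$ be the set of accumulation points of $S^{(i)}$. The \emph{rank} of $S$ is the least $r$ with $S^{(r)}=\emptyset$.
\end{dfn}

\begin{thm}[Accumulation in all dimensions]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $(X,Z)$ be a pair with $Z\ne\emptyset$ and $\dim X=n$, and assume that the non-\Q-Cartier locus of $K_X$ has dimension $d\ge0$. Then $\Xi(X,Z)$ has finite rank $r$, its order type is $\omega^r$, and
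\[ 1\le r\le d+1\le n-1. \]
If $X$ has rational singularities, then $d\le n-3$.
\item Conversely, all integers with $1\le r\le d+1\le n-1$ arise from such a pair. If $d\le n-3$, then $X$ can be chosen to have rational singularities.
\end{enumerate}
\end{thm}

The case $d=0$ of the first part is~\cite[Thm.~1.4]{Gra16}. Most of the work goes into the second part.

\begin{cor}[Possible order types]\label{cor:types}
In dimension $n\ge2$, the order types of the nonempty sets $\Xi(X,Z)$ are exactly $\omega,\dots,\omega^{n-1}$. For rational singularities of dimension $n\ge3$, they are exactly $\omega,\dots,\omega^{n-2}$. In particular, jumping numbers can accumulate on a normal threefold, and on a fourfold with rational singularities.
\end{cor}

\subsection*{Outline of the proofs}

The bound on the rank comes from comparing $\cJ(X,tZ)$ with a single limiting multiplier ideal. What remains is a bound for descending chains of modules, of the kind proved by Bass~\cite{Bas71} and Gulliksen~\cite{Gul73}.

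The other results concern the asymptotic order of vanishing of the sheaves $\O_X(-mK_X)$, seen as a concave function on cones of monomial valuations. Accumulation is caused by infinite slopes of this function. This mechanism is familiar from the toric examples in~\cite[Sec.~5]{ELSV04} and~\cite{KS19}, and it also underlies~\cite{HU26}. A related unboundedness of asymptotic multiplicities in families was found by Lesieutre~\cite{Les15}. On a threefold, we show that the slopes solve the balancing equations as soon as they are finite.

For Theorem~\ref{thm:main}(2) we use a $d$-parameter family of rational surfaces containing a curve with $d$ nodes. There the asymptotic order of vanishing is given by an obstacle problem for a discrete Laplacian, and the maximum principle yields $d$ successive infinite slopes. We make the divisor in question canonical either by a double cover, as in~\cite{Urb12,HU26}, or by Demazure's cone construction~\cite{Dem88}.

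\section{Notation and conventions}

All varieties are defined over $\C$. The ideal sheaf of $Z$ is denoted by $\mf a$.

\subsection*{Valuations}

A divisorial valuation is $v=c\cdot\ord_F$, where $c\in\Q_{>0}$ and $F$ is a prime divisor on a normal birational model. We fix a nonzero rational top form $\eta$, use its divisor as the canonical divisor on every model, and put $\ell(v)=c(1+\ord_F\eta)$. On a smooth variety $V$, the log discrepancy is $A_V(v)=\ell(v)-v(K_V)$.

We use two standard facts. If $\eta$ is pulled back to a finite extension of the function field $K$, then $\ell(\wt v)=\ell(\wt v|_K)$. If $K(T)$ is given the form $\eta\wedge dT/T$, then $\ell(\wt v)\ge\ell(\wt v|_K)$, where $\ell$ is zero on the trivial valuation. Equality holds for the \emph{Gauss extensions} $\wt v(\sum g_iT^i)=\min_i\,(v(g_i)+i\lambda)$, $\lambda\in\Q$.

\subsection*{Multiplier ideals}

Put $\kappa_m(v)=\frac1m v(\O_X(-mK_X))$. For fixed $v$, these numbers are bounded below. The $m$-th limiting multiplier ideal $\cJ_m(X,tZ)$ of~\cite{dFH09} consists, on an open set $U$, of the functions $h$ such that
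\begin{equation}\label{eq:val}
\ell(v)+v(h)>\kappa_m(v)+t\,v(\mf a)
\end{equation}
for all divisorial $v$ with centre on $U$. For fixed $m$ it is computed on one resolution, so its jumps are discrete. The ideal $\cJ(X,tZ)$ is the largest of the $\cJ_m(X,tZ)$.

We have $\cJ(X,tZ)=\cJ(X,(t+\eps)Z)$ for $0<\eps\ll1$ by~\cite[Prop.~4.9]{dFH09}. Therefore $\Xi(X,Z)$ is the set of $t>0$ near which the multiplier ideal is not constant, and it is closed in $\R$. By~\cite[Prop.~1.2]{Gra16} it is well-ordered, stable under adding $1$, and nonempty if $Z\ne\emptyset$.

If $V$ is smooth and $\Delta\ge0$ is a \Q-divisor, $\cJ(V,\Delta)$ is the classical multiplier ideal. Nadel vanishing and Castelnuovo--Mumford regularity give the following; see~\cite[Sec.~9.4]{Laz04}.

\begin{lem}[Global generation]\label{lem:gg}
Let $V$ be a smooth variety, projective over an affine variety, with a very ample divisor $H$. If $M$ is a divisor and $M-K_V-\Delta\sim_\Q\lambda H$ with $\lambda>\dim V$, then $\O_V(M)\otimes\cJ(V,\Delta)$ is globally generated.
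\end{lem}

\subsection*{Numerically \Q-Cartier divisors}

A Weil divisor is \emph{numerically \Q-Cartier} if it is the pushforward of an $f$-numerically trivial \Q-divisor on one, equivalently on any, resolution $f\colon Y\to X$. Every Weil divisor has this property off a closed set of codimension at least three~\cite[Thm.~1.7]{Gra16}. On a variety with rational singularities, it is equivalent to being \Q-Cartier~\cite[Thm.~5.11]{BdFFU15}.

If $L$ is $f$-numerically trivial and $f_*L=-K_X$, then $\inf_m\kappa_m(v)=-v(L)$. If moreover $f$ is a log resolution of $Z$, then
\begin{equation}\label{eq:num}
\cJ(X,tZ)=f_*\O_Y\big(\lceil K_Y+L-t\,f^{-1}(Z)\rceil\big).
\end{equation}
See~\cite[Prop.~5.9, Thm.~1.3]{BdFFU15}.

\section{Bounding the rank}

\begin{lem}[Comparison]\label{lem:comp}
Let $0=t_0<t_1<\cdots$ tend to infinity, and let $\cI(t)\subset\cJ(X,tZ)$ be coherent ideals which are constant on each interval $[t_i,t_{i+1})$. Assume that $\cI(t)=\cJ(X,tZ)$ off a closed set of dimension at most $d$, for all $t$. Then $\Xi(X,Z)$ has rank at most $d+1$.
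\end{lem}

\begin{proof}
Consider a decreasing family $(\sF_t)_{\alpha\le t<\beta}$ of coherent sheaves whose supports have dimension at most $d$. Let $S\subset(\alpha,\beta)$ be the set where the family is not locally constant. We claim that $S^{(d)}$ is finite.

The sum of the lengths of $\sF_t$ at the generic points of the $d$-dimensional components of the support of $\sF_\alpha$ is a nonincreasing function with values in $\N$. After deleting finitely many points, $(\alpha,\beta)$ is therefore a union of open intervals on which this sum is constant. For $\alpha'<\beta'$ in one of these intervals, the sheaves $\sF_t/\sF_{\beta'}$ with $\alpha'\le t<\beta'$ vanish if $d=0$, and have support of dimension at most $d-1$ otherwise. By induction, $S^{(d)}$ misses $(\alpha',\beta')$. This proves the claim.

Now apply the claim to $\sF_t=\cJ(X,tZ)/\cI(t_i)$ on each $[t_i,t_{i+1})$.
\end{proof}

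\subsection*{Proof of Theorem~\ref{thm:main}(1)}

Choose $m$ such that $mK_X$ is Cartier wherever $K_X$ is \Q-Cartier. Lemma~\ref{lem:comp} with $\cI(t)=\cJ_m(X,tZ)$ gives $r\le d+1$. Normality gives $d\le n-2$. For rational singularities, the facts recalled above give $d\le n-3$.

Being closed and well-ordered, $\Xi=\Xi(X,Z)$ is homeomorphic to its order type $\alpha$. For $i\ge1$, the subset $\Xi^{(i)}$ corresponds to the nonzero multiples of $\omega^i$ below $\alpha$. As $\Xi^{(r)}$ is empty, $\alpha\le\omega^r$. The set $\Xi^{(r-1)}$ is nonempty and stable under adding $1$, hence infinite, so $\alpha\ge\omega^r$. \qed

\section{Discreteness in dimension three}

\subsection{Balanced threefolds}

Let $X$ be a normal threefold. Choose a finite set $\Sigma\subset\Sing X$ and a log resolution $f\colon Y\to X$ of the subscheme $\Sing X$, composed of blow-ups with centres over $\Sing X$, such that:
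\begin{itemize}
\item $K_X$ is numerically \Q-Cartier on $X\setminus\Sigma$;
\item the reduced preimage of $\Sing X$ is an snc divisor $E+F$, where $F=\sum F_k$ is the preimage of $\Sigma$ and every component $E_i$ of $E$ maps onto a curve.
\end{itemize}
To achieve this, start with any such log resolution, take $\Sigma$ large enough, and principalize its ideal. Fix a \Q-divisor $L$ on $Y$ with $f_*L=-K_X$ which is numerically trivial over $X\setminus\Sigma$. It is unique up to adding a divisor supported on $F$.

Let $\cC$ be the finite set of irreducible components of the curves $E_i\cap F_k$. Each connected component of $E_i\cap F$ supports a fibre $\Phi=\sum n_CC$ of the Stein factorization of $f|_{E_i}$. We call these the \emph{special fibres}. Note that $L\cdot\Phi=0$.

\begin{dfn}[Balanced threefolds]\label{dfn:bal}
We say that $X$ is \emph{balanced} if there are real numbers $\beta_C$, $C\in\cC$, such that:
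\begin{itemize}
\item[(B1)] for each $i$, the class $L|_{E_i}-\sum_{C\subset E_i}\beta_CC$ has degree zero on every curve of $\cC$ in $E_i$;
\item[(B2)] $\beta_C=\beta_{C'}$ whenever $C$ and $C'$ meet and lie on the same $F_k$.
\end{itemize}
\end{dfn}

This does not depend on $L$. We will prove Theorem~\ref{thm:three} for any choice of $\Sigma$ and $f$, so it does not depend on these either.

\subsection{Slopes}\label{sec:slopes}

In this subsection $X$ is affine. For $0\ne g\in H^0(X,\O_X(-mK_X))$ put $\Delta_g=\frac1m\dv(g)+L$. The coefficients of $E_i$ in these divisors have infimum zero. After adding a multiple of $F$ to $L$, all $\Delta_g$ are effective. For a real monomial valuation $v$ on $(Y,E+F)$, put
\[ \sigma(v)=\inf_{m,g}v(\Delta_g)=\inf_m\kappa_m(v)+v(L). \]
For $C\subset E_i\cap F_k$, let $v_{C,z}$ be the monomial valuation along $C$ with weight $1$ on $E_i$ and weight $z\ge0$ on $F_k$. The function $z\mapsto\sigma(v_{C,z})$ is concave and vanishes at $0$. We define the \emph{slope}
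\[ \beta_C=\lim_{z\downarrow0}\frac{\sigma(v_{C,z})}z=\sup_{z>0}\frac{\sigma(v_{C,z})}z\in[0,\infty]. \]

\begin{lem}[Leading terms]\label{lem:wall}
Let $C\subset E_i\cap F_k$ and let $z>0$ be irrational. There are numbers $a,b\ge0$, and $c_p\ge0$ for each triple point $p\in C$ of $E+F$, with the following properties.
\begin{enumerate}
\item $\sigma(v_{C,z'})\le a+bz'$ for all $z'\ge0$, with equality for $z'=z$.
\item If $v$ is monomial at $p$, with weights $w_1,w_2,w_3\ge0$ on $E_i$, $F_k$ and the third component, then $\sigma(v)\le aw_1+bw_2+c_pw_3$.
\item $\sum_pc_p\le(L-aE_i-bF_k)\cdot C$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $g$, and $m$ with $mL$ and $m\Delta_g$ integral. Let $x,y$ be local equations of $E_i,F_k$. As $z$ is irrational, an equation of $m\Delta_g$ has a unique term $x^{ma}y^{mb}$ of least $v_{C,z}$-weight. Its coefficients glue to a nonzero section of $m(L-aE_i-bF_k)|_C$. Let $mc_p$ be the order of this section at $p$. Then (3) holds. The exponent $m(a,b,c_p)$ occurs in the expansion of the equation at $p$, which gives (2). The inequality in (1) is clear, and $a+bz=v_{C,z}(\Delta_g)$.

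Now let $v_{C,z}(\Delta_g)$ tend to $\sigma(v_{C,z})$. Then $a$ and $b$ stay bounded, and by (3) so do the $c_p$. Pass to a convergent subsequence.
\end{proof}

\begin{prp}[Finite slopes are balanced]\label{prp:slopes}
On each connected component of $E\cap F$, either all slopes are infinite, or they are all finite and satisfy \textup{(B1)} and \textup{(B2)}.
\end{prp}

\begin{proof}
Let $\Phi=\sum n_CC\subset E_i$ be a special fibre, and let $z\downarrow0$ through irrational numbers. For $C\subset\Phi$, apply Lemma~\ref{lem:wall} with weight $z/n_C$ to obtain $a_C,b_C,c_{C,p}$. Put
\[ g_C(z)=\sigma(v_{C,z/n_C})=a_C+b_Cz/n_C. \]
If $C'\subset\Phi$ meets $C$ at $p$, then
\begin{equation}\label{eq:nb}
g_{C'}(z)\le a_C+c_{C,p}\,z/n_{C'}.
\end{equation}
Suppose that $\beta_C<\infty$. Then $a_C\le2g_C(z)-g_C(2z)=o(z)$ and $b_C\le\beta_C$, so the $c_{C,p}$ are bounded. By~\eqref{eq:nb}, also $\beta_{C'}<\infty$. Hence if one slope on $\Phi$ is finite, all are. Assume this from now on.

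The triple points on $C\subset F_k$ are the points $p$ where it meets another curve $C'\subset\Phi$, and the points $q$ where it meets some $E_j$ with $j\ne i$. On $E_i$ we have $F_k\cdot C=C^2=-\sum_pn_{C'}/n_C$. Thus~\eqref{eq:nb} and Lemma~\ref{lem:wall}(3) give
\begin{equation}\label{eq:lap}
\sum_pn_{C'}\frac{g_{C'}(z)-g_C(z)}z+\sum_qc_{C,q}\le L\cdot C-a_C\,E_i\cdot C.
\end{equation}
In the limit we get $\big(\sum_{C'\subset\Phi}\beta_{C'}C'\big)\cdot C\le L\cdot C$. Multiplying by $n_C$ and summing over $C\subset\Phi$ gives zero on both sides. So equality holds for each $C$, which is (B1).

Next multiply~\eqref{eq:lap} itself by $n_C$ and sum. The first terms cancel in pairs, $L\cdot\Phi=0$, and $a_C=o(z)$. It follows that $c_{C,q}=o(z)$ for all $C$ and $q$. If $C''\subset E_j\cap F_k$ is the curve through $q$, then Lemma~\ref{lem:wall}(2) yields
\[ \sigma(v_{C'',z/n_C})\le c_{C,q}+b_Cz/n_C\le o(z)+\beta_Cz/n_C. \]
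Hence $\beta_{C''}\le\beta_C$. So finiteness propagates to the special fibre containing $C''$, and by symmetry $\beta_{C''}=\beta_C$. This is (B2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

Clearly (1) implies (2). The other implications take three steps.

\subsubsection*{Step 1: Infinite slopes force accumulation}

Assume that $X$ is not balanced. We show that (2) fails. The equations split according to the points of $\Sigma$, so we may assume that $X$ is affine. By Proposition~\ref{prp:slopes}, all slopes on some connected component $\Lambda$ of $E\cap F$ are infinite. Put $x=f(\Lambda)$. Choose $E_i$ meeting $\Lambda$, and let $y$ be the generic point of the curve $f(E_i)$.

Every $E_j$ over $y$ contains a curve of $\Lambda$. Indeed, these divisors are linked by double curves lying over $y$, because $f^{-1}(y)$ is connected, and such a double curve on $E_j$ meets every special fibre in $E_j$.

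Let $Z=\Sing X$ and $t>0$. We claim that
\begin{equation}\label{eq:flag}
\bigcap_{t'<t}\cJ(X,t'Z)_x\subset\cJ(X,tZ)_y.
\end{equation}
Let $h\ne0$ lie in the left-hand side. For $E_j$ over $y$, choose $C\subset\Lambda\cap E_j$. By~\eqref{eq:val}, for rational $z>0$ and $v=v_{C,z}$,
\[ \ell(v)+v(L)+v(h)-t\,v(\mf a)\ge\sigma(v). \]
The left-hand side is a Lipschitz function of $z\ge0$. Since $\beta_C=\infty$, it must be positive at $z=0$, that is, for $v=\ord_{E_j}$. By~\eqref{eq:num}, these inequalities say that $h\in\cJ(X,tZ)_y$.

Since $y\in Z$, the stalk at $y$ jumps at some $t>0$. If $\cJ(X,t'Z)_x$ were constant for $t'\in(t-\eps,t)$, then localizing~\eqref{eq:flag} would give $\cJ(X,t'Z)_y=\cJ(X,tZ)_y$, a contradiction. So $t$ is an accumulation point of $\Xi(X,Z)$.

\subsubsection*{Step 2: Constructing a nef divisor}

Assume that $X$ is balanced. The equations have rational coefficients, so we may choose a rational solution. By (B2) it has a constant value $\beta_\Lambda$ on each connected component $\Lambda$ of each scheme $E\cap F_k$. Let $Y_1\to Y$ be the normalized blow-up of the product of the ideals of all these $\Lambda$, and let $M_\Lambda$ be the Cartier divisor on $Y_1$ defined by $\Lambda$. Omitting pullbacks from the notation, put
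\[ L_1=L-\sum\beta_\Lambda M_\Lambda. \]
On the strict transform of $E_i$, this restricts to the pullback of the class in (B1). So $L_1$ has degree zero on all curves in the strict transform $E'$ of $E$ that are contracted in $X$.

There is an ideal $\mf c\subset\O_X$, cosupported in $\Sing X$, such that $\mf c\O_{Y_1}=\O_{Y_1}(-\Gamma)$ is ample over $X$. Choose $c\in\N$ with $L_1-c\Gamma$ ample over $X$. Let $\mf m$ be the ideal of $\Sigma$, and choose $N$ with $\mf m^N\O_{Y_1}\subset\O_{Y_1}(-\Gamma)$ on $Y_1\setminus E'$. Let $Y_2\to Y_1$ be the normalized blow-up of $(\mf c+\mf m^N)\O_{Y_1}$, and write $(\mf c+\mf m^N)\O_{Y_2}=\O_{Y_2}(-M)$. Then $-M$ is nef over $X$, and $\Gamma-M$ is effective and supported over $E'$.

We claim that
\[ L_2:=L_1-cM=(L_1-c\Gamma)+c(\Gamma-M) \]
is nef over $X$. For a curve lying over $E'$ this follows from the first expression, and for any other curve from the second. Note that $L_2$ pushes forward to $-K_X$, and that $(Y_2,L_2)=(Y,L)$ over $X\setminus\Sigma$.

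\subsubsection*{Step 3: End of proof}

Let $\Gamma_2\ge0$ be an exceptional Cartier divisor on $Y_2$ with $-\Gamma_2$ ample over $X$. For rational $\eps>0$, a multiple $m(L_2-\eps\Gamma_2)$ is relatively free, and its direct image lies in $\O_X(-mK_X)$. Hence $\kappa_m(v)\le-v(L_2)+\eps v(\Gamma_2)$ for all $v$.

Given $Z$, let $g\colon Y_3\to X$ be a log resolution of $Z$ that dominates $Y_2$, and put
\[ \cI(t)=g_*\O_{Y_3}\big(\lceil K_{Y_3}+L_2-t\,g^{-1}(Z)\rceil\big). \]
For fixed $t$, subtracting a small multiple of $\Gamma_2$ does not change the round-up. So $\cI(t)\subset\cJ(X,tZ)$ by~\eqref{eq:val}. Equality holds off $\Sigma$ by~\eqref{eq:num}. Lemma~\ref{lem:comp} with $d=0$ shows that $\Xi(X,Z)$ is discrete. Thus (3) implies (1). \qed

\section{An obstacle problem}\label{sec:obst}

This section prepares the proof of Theorem~\ref{thm:main}(2). Fix integers $d,e\ge1$, and let $\one_1,\dots,\one_d$ be the standard basis of $\R^d$. For a function $\chi$ on $\R^d$ put
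\[ \mathsf M\chi(b)=\frac1{e+2d}\Big(d+\sum_{j=1}^d\big(\chi(b+\one_j)+\chi(b-\one_j)\big)\Big), \]
and let $\psi_0(b)=\max\{0,-b_1/2,\dots,-b_d/2\}$. Call $\chi$ a \emph{supersolution} if $\chi\ge\max\{\psi_0,\mathsf M\chi\}$. For example, $\psi_0+2d$ is one. The functions $\psi_{k+1}=\max\{\psi_0,\mathsf M\psi_k\}$ therefore increase to the least supersolution $\psi$. It is nonincreasing in each variable and satisfies $\psi=\max\{\psi_0,\mathsf M\psi\}$. In particular, $\psi=\mathsf M\psi$ on $\R^d_{\ge0}$.

Write $|z|=\sum z_j$. Let $\Omega$ be the disjoint union of $d$ copies $\Omega_1,\dots,\Omega_d$ of the cone
\[ \big\{(\alpha,\beta,z)\in\R_{\ge0}\times\R_{\ge0}\times\R^d_{\ge0}\;\big|\;\alpha+\beta\ge2|z|\big\}. \]
On $\Omega_i$ define
\begin{equation}\label{eq:phi}
\phi(\alpha,\beta,z)=\inf_{b\in\R^d}\big(\alpha\,\psi(b+\one_i)+\beta\,\psi(b)+z\cdot b\big).
\end{equation}
From $\psi\ge\psi_0$ we get $\phi\ge-\alpha/2$. Being finite, concave and upper semicontinuous on a polyhedral cone, $\phi$ is continuous~\cite[Thm.~10.2]{Roc70}.

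\begin{lem}[Infinite slopes]\label{lem:inf}
There is $\eps_0>0$ with the following property. If $(\alpha,\beta,z)\in\Omega$ satisfies $|z|<\eps_0(\alpha+\beta)$ and $z_j=0$, then
\[ \lim_{\zeta\downarrow0}\frac{\phi(\alpha,\beta,z+\zeta\one_j)-\phi(\alpha,\beta,z)}\zeta=\infty. \]
\end{lem}

\begin{proof}
Put $\psi^j(b)=\lim_{\lambda\to\infty}\psi(b+\lambda\one_j)$ and $\theta_j=\psi-\psi^j\ge0$. Assume that $b_i\ge0$ for all $i\ne j$. Then $\psi^j(b)=\mathsf M\psi^j(b)$ and $\psi(b)\ge\mathsf M\psi(b)$, so $(e+2d)\theta_j(b)\ge\theta_j(b-\one_j)$. Iterating, for every $k\in\N$,
\[ (e+2d)^k\,\theta_j(b)\ge\theta_j(b-k\one_j)\ge(k-b_j)/2-\psi(0). \]
Hence for each $N\ge0$ there is $\delta_N>0$ such that
\begin{equation}\label{eq:gap}
\theta_j(b)\ge\delta_N\quad\text{if $b_j\le N+1$ and $b_i\ge0$ for all $i\ne j$.}
\end{equation}

Let $\psi_\infty=\inf\psi$. By~\eqref{eq:gap} and monotonicity, $\psi(b)\ge\psi_\infty+\delta_0$ as soon as some $b_j\le1$. Combining this with $\psi\ge\psi_0$, we find $\delta>0$ such that for all $b\notin\R^d_{\ge0}$, both $\psi(b)$ and $\psi(b+\one_i)$ are at least $\psi_\infty+\delta(1+2\psi_0(b))$. For such $b$ and $|z|\le\delta(\alpha+\beta)$, the expression in~\eqref{eq:phi} is at least $(\alpha+\beta)(\psi_\infty+\delta)$. On the other hand, there is $b\in\R^d_{\ge0}$ with $\psi(b)<\psi_\infty+\delta/2$. So there is $\eps_0>0$ such that for $|z|<\eps_0(\alpha+\beta)$, the infimum may be taken over $\R^d_{\ge0}$.

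Now distinguish the cases $b_j\ge N$ and $b_j\le N$, using~\eqref{eq:gap} in the second. For small $\zeta$ this gives
\[ \phi(\alpha,\beta,z+\zeta\one_j)\ge\phi(\alpha,\beta,z)+\min\{N\zeta,\ \delta_N(\alpha+\beta)\}. \]
As $N$ is arbitrary, the lemma follows.
\end{proof}

\section{A family of rational varieties}

All our examples of rank at least two are derived from the following statement.

\begin{prp}[The basic family]\label{prp:family}
Let $d\ge1$ and $q\ge2$. There exist:
\begin{itemize}
\item a smooth affine variety $B$ of dimension $d$, a normal variety $\wb W$ which is projective over $B$ and birational over $B$ to $\P^q\times B$, and a projective resolution $\pi\colon V\to\wb W$;
\item divisors $L,P,\Gamma$ on $V$, where $P$ is the pullback of an effective very ample divisor, $\Gamma\ge0$ has support equal to the exceptional locus, and $H=P-\Gamma$ is very ample;
\item a family $\cV$ of divisorial valuations with centres on $V^\circ=V\setminus P$, and a function $\sigma\colon\cV\to\R$;
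\item a set $S\subset\R$ with $S+\Z=S$ and $S^{(d)}\ne\emptyset$,
\end{itemize}
such that the following holds.
\begin{enumerate}
\item If $\tau\in\Q$ and $\Delta\sim_\Q L+\tau\Gamma$ is effective on $V^\circ$, then $v(\Delta)\ge\sigma(v)+\tau v(\Gamma)$ for all $v\in\cV$.
\item Let $G$ be a general member of a very ample linear system on $V$. For all $\xi\in S$ and rational $0\le\tau_1<\xi<\tau_2$, there are $v\in\cV$ and an effective $\Delta\sim_\Q L+\tau_1\Gamma$ on $V$ with
\[ A_V(v)+v\big(\cJ(V,\tfrac12G+\Delta)\big)<\sigma(v)+\tau_2v(\Gamma). \]
\end{enumerate}
\end{prp}

\subsection{Proof of Proposition~\ref{prp:family}}

The proof has six steps. Until its last paragraph, $q=2$.

\subsubsection*{Step 1: The family and its local equations}

Choose an irreducible plane curve $C_0=\{f_0=0\}$ of degree $e\ge d^2+2$ whose singularities are exactly $d$ nodes $p_1,\dots,p_d$. Let $C$ be its normalization, and let $p_j^\pm\in C$ be the points over $p_j$. Let $l_0$ be a general linear form, and $l_j$ a general linear form vanishing at $p_j$. Let $s_j$ be the pullback of $l_j/l_0$ from the $j$-th factor of $C^d$. These functions are coordinates at $o=(p_1^+,\dots,p_d^+)$. We take $B$ to be a small affine neighbourhood of $o$, and put
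\[ s=s_1\cdots s_d,\qquad f_1=l_0^{e+1-d^2}\prod_{i,j=1}^d(l_j-s_il_0),\qquad \wb W=\{x_3f_0=sf_1\}\subset\P^3\times B. \]
Here $f_0,f_1$ are forms in $x_0,x_1,x_2$. For $b\in\Z^d$ we write $s^b=\prod s_i^{b_i}$.

The hypersurface $\wb W$ is birational to $\P^2\times B$. It is smooth where $f_0\ne0$, and also at the generic points of $\{f_0=0\}$, so it is normal. Let $D_j\subset\wb W$ be the divisor swept out by the lines joining the vertex $[0:0:0:1]$ to the point of $C_0$ given by the $j$-th coordinate of $B$. Put $D=\sum D_j$.

Let $Y\to\wb W$ be the blow-up of the vertex section. We keep the names $D_j,D$ for the strict transforms. Near the exceptional divisor $E$, the equation of $Y$ is $f_0=suf_1$, where $E=\{u=0\}$. Thus $E=C_0\times B$. We identify $C_0$ with the fibre of $E$ over $o$, so that $-E\cdot C_0=e$. At a smooth point of $C_0$, the variety $Y$ is smooth and $u,s_1,\dots,s_d$ are part of a coordinate system.

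At $p_j$ we apply the Morse lemma with parameters to $f_0-suf_1$. The value of $f_1$ at $p_j$ is $s$ times a unit, so the critical value is $-suf_1(p_j)+O(s^2u^2)$, which is $s^2u$ times a unit. After rescaling $u$, we obtain \'etale coordinates in which
\begin{equation}\label{eq:toric}
Y=\{xy=s^2u\}.
\end{equation}
Modulo $su$, the functions $x,y$ are equations of the two branches of $\{f_0=0\}$. We name them so that $x$ is a coordinate on $C$ at $p_j^+$ and $y$ is one at $p_j^-$. In particular $Y$ is normal, after shrinking $B$.

On $D_j$, the functions $u,s_1,\dots,s_d$ are coordinates, and $x=\gamma s_j$ for a unit $\gamma=\gamma(u,s_1,\dots,s_d)$. Put $\rho=x-\gamma s_j$. Substituting in~\eqref{eq:toric} shows that
\[ \dv(\rho)=D_j+T,\qquad T=\{x=s_j=0\}. \]
Hence $\O_Y(-mD)=\rho^m\O_Y(mT)$ near $p_j$. The variety~\eqref{eq:toric} is toric, and $\O_Y(mT)$ is spanned by the monomials $x^cy^as^b$ with
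\begin{equation}\label{eq:mon}
a,c\ge0,\qquad 2a+b_i\ge0,\qquad 2c+(b+m\one_j)_i\ge0\qquad(1\le i\le d).
\end{equation}
One has $\O_Y(2kT)=(1,y/s_j^2)^k$. So with $\mf d=\O_Y(-2D)$, we have $\O_Y(-2kD)=\mf d^k$ near $C_0$.

We identify $(\alpha,\beta,z)\in\Omega_j$ with the monomial valuation of~\eqref{eq:toric} that has weights $\alpha,\beta,z_i$ on $x,y,s_i$. Each of the faces $\alpha=0$ and $\beta=0$ consists of the valuations which are monomial in $u,s_1,\dots,s_d$ along $C_0$. Let $\cV$ be the family of nonzero rational points of $\Omega$.

\subsubsection*{Step 2: The resolution}

The ideal $\O_Y(-2D)\cdot\O_Y(2D)$ is cosupported in codimension at least two, and it is monomial in the charts~\eqref{eq:toric}. Let $V\to Y$ be a functorial resolution followed by a functorial principalization of this ideal~\cite[Ch.~3]{Kol07}. By functoriality, $V\to Y$ is toric over these charts, and it is an isomorphism near the smooth points of $C_0$. Let $\Theta\subset V$ be the preimage of $C_0$. We continue to write $E$ for the pullback of $E$.

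The centres of all blow-ups lie over subsets of $\wb W$ of codimension at least two. So there is a divisor $\Gamma\ge0$, with support the exceptional locus of $\pi\colon V\to\wb W$, such that $-\Gamma$ is $\pi$-very ample. The ideal $\mf d\O_V$ is a factor of an invertible ideal, hence equal to $\O_V(-2D')$ for a \Q-divisor $D'$.

Let $P_0$ be the pullback of $\{x_3=0\}$. It is disjoint from $E$, and $2P_0-E$ is ample on $Y$. Hence we can choose $c_0\in\N$ and a multiple $P$ of $P_0$ such that $2(P-D'-c_0E)$ is free and $H=P-\Gamma$ is very ample. Put
\[ L=\lceil-D'\rceil+2P,\qquad \sigma(v)=\phi(v)+v(\rho)+v(L)\quad(v\in\Omega), \]
with $\phi$ as in Section~\ref{sec:obst}. Over each chart, $\dv(\rho)+L$ and $\Gamma$ are toric divisors. Therefore $\sigma-\phi$, $v(\Gamma)$ and $A_V(v)$ are continuous piecewise linear functions on $\Omega$.

\subsubsection*{Step 3: The lower bound}

Let $\Delta=\frac1m\dv(g)+L+\tau\Gamma$ be effective on $V^\circ$. Then $g$ is a regular function on $\pi(V^\circ)$ vanishing to order $m$ along $D$. To prove (1), we must show that $v(g/\rho^m)\ge m\phi(v)$ on each $\Omega_j$.

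Put $w=s^2u$, and write the monomials in $u,s_1,\dots,s_d$ as $w^as^b$. Let $\Pi\subset\R\times\R^d$ be the Newton polyhedron of $g$ along $C_0$ in the coordinates $(a,b)$. It is contained in its recession cone, which is $\{a\ge\psi_0(b)\}$. So
\[ \chi(b)=\min\{a\mid(ma,mb)\in\Pi\} \]
is a finite convex function on $\R^d$ with $\chi\ge\psi_0$.

Along the branch of $C_0$ through $p_j^+$ we have $y=w/x$, and $\rho$ is generically a unit, with restriction $x$. Along the branch through $p_j^-$ we have $x=w/y$, and $\rho/s_j$ is generically a unit, with constant restriction. Consequently,
\begin{equation}\label{eq:two}
\text{if $x^cy^as^b$ occurs in $g/\rho^m$ at $p_j$, then $(a,b)\in\Pi$ and $(c,b+m\one_j)\in\Pi$.}
\end{equation}

Let $(ma,mb)$ be a vertex of $\Pi$. The corresponding coefficient of $g$ is a nonzero rational section of $\O(-maE)$ on $C$, regular away from the points $p_j^\pm$. By the same local description and~\eqref{eq:two}, its orders at $p_j^+$ and $p_j^-$ are at least
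\[ m\big(1+\chi(b+\one_j)-a\big)\quad\text{and}\quad m\big(\chi(b-\one_j)-a\big), \]
respectively. The line bundle has degree $mae$. Summing over $j$ gives $\mathsf M\chi(b)\le a$.

The set of $(a,b)$ satisfying this last inequality is convex. It is also stable under the recession cone of $\Pi$, because $\chi(b+b')\le\chi(b)+a'$ for $(a',b')$ in that cone. So it contains $\frac1m\Pi$. This means that $\chi$ is a supersolution, whence $\chi\ge\psi$. Now~\eqref{eq:two} and~\eqref{eq:phi} give $v(g/\rho^m)\ge m\phi(v)$, proving (1).

The divisor $L$ is the sum of a semiample \Q-divisor and an effective exceptional one. So (1) also yields a constant $c_1$ with
\begin{equation}\label{eq:bd}
\sigma(v)\le c_1v(\Gamma)\quad\text{for all $v\in\Omega$.}
\end{equation}

\subsubsection*{Step 4: Constructing sections}

For even $m>0$ and $b\in\Z^d$, put $n(b)=\lceil m\psi(b/m)\rceil+2d$. As $\psi\ge\mathsf M\psi$ and $e\ge1$,
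\begin{equation}\label{eq:super}
\sum_{j=1}^d\big(m+n(b+m\one_j)+n(b-m\one_j)-2n(b)\big)\le e\,n(b).
\end{equation}
Define an ideal $\cI_m$ on an analytic neighbourhood of $C_0$ in $Y$ by the following generators, for $b\in\Z^d$:
\[ w^{n(b)}s^b\ \text{ at smooth points of $C_0$},\qquad \rho^mx^{n(b+m\one_j)}y^{n(b)}s^b\ \text{ at $p_j$.} \]
These local ideals agree along both branches at $p_j$, by the description in Step~3. By~\eqref{eq:mon}, we have $\cI_m\subset\O_Y(-mD)=\mf d^{m/2}$. The ideal $\mf i_m=\cI_m\cdot\O_V(mL)$ is monomial in the toric charts along $\Theta$. Rounding $mb$ up in~\eqref{eq:phi} shows that
\begin{equation}\label{eq:approx}
\frac{v(\mf i_m)}m\le\sigma(v)+\frac{(2d+1)(\alpha+\beta)+|z|}m\quad\text{for $v=(\alpha,\beta,z)\in\Omega$.}
\end{equation}

\begin{clm}\label{clm:sec}
Let $\eps\in(0,1)$ be rational. For $m'$ sufficiently divisible, the integral closure of the base ideal of $|m'L|$ contains $\mf i_m^{m'/m}\cdot\O_V(-\eps m'\Gamma)$ along $\Theta$.
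\end{clm}

\begin{proof}
By relative GAGA, we may work over a small polydisc around $o\in B$. There, the ideal $\cI_m+\mf d^{m/2}\O_Y(-mc_0E)$ extends to all of $Y$, since it equals $\mf d^{m/2}$ off $E$. Let $V'\to V$ be the normalized blow-up of its pullback, which becomes $\O_{V'}(-M)$. Then $M':=m(D'+c_0E)-M$ is effective and supported over $E$.

We show that $mP-M$ has nonnegative degree on every irreducible curve $R$ in the fibre of $V'$ over $o$. If $R$ is not contained in $M'$, this follows from $mP-M=m(P-D'-c_0E)+M'$. Otherwise $R$ lies over $C_0$, so $P\cdot R=0$. If $R$ maps to a point of $Y$, then $-M\cdot R\ge0$, because $\O(-M)$ is generated by an ideal on $Y$.

There remains the case where $R\subset M'$ and its normalization maps onto $C$, say with degree $\delta$. At a general point of $R$, the sheaf $\O(-M)$ is generated by $w^{n(b)}s^b$ for some $b$. Sending $u^{n(b)}$ to this element defines a nonzero meromorphic map
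\[ \O(-n(b)E)\dashrightarrow\O(-M) \]
on the normalization of $R$. It is regular over the smooth points of $C_0$. The generators of $\cI_m$ at $p_j$ with indices $b$ and $b-m\one_j$ are the products of $w^{n(b)}s^b$ with
\[ \rho^mx^{n(b+m\one_j)-n(b)}\quad\text{and}\quad(\rho/s_j)^my^{n(b-m\one_j)-n(b)}. \]
So the map becomes regular over $p_j^+$ after multiplication by $x^{m+n(b+m\one_j)-n(b)}$, and over $p_j^-$ after multiplication by $y^{n(b-m\one_j)-n(b)}$. Thus $-M\cdot R$ is at least $\delta$ times the difference of the two sides of~\eqref{eq:super}, which is nonnegative.

The divisor $mP-M$ is therefore nef on the fibre over $o$. It is also ample over $V$. Hence $mP-M+\eps mH$ is ample on that fibre, and its sufficiently divisible multiples are free near the fibre. Since $mP-M+\eps mH\le mL$, and $P$ does not meet $\Theta$, the claim follows.
\end{proof}

\subsubsection*{Step 5: The set $S$}

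For $k\in(\N\cup\{\infty\})^d$, with the convention $\infty\cdot0=0$, put
\[ \xi(k)=\min\big\{A_V(v)-\sigma(v)+k\cdot z\;\big|\;v=(\alpha,\beta,z)\in\Omega,\ v(\Gamma)=1\big\}. \]
A multiple of the valuation $(0,1,0)$ shows that these numbers are bounded above. Since $A_V$ is positive away from the origins, \eqref{eq:bd} shows that the minima exist, and that all minimizers lie in one compact set. We define $S=\{\xi(k)\mid k\in\N^d\}+\Z$.

If all $k_i\ge k_0$, a minimizer has $|z|=O(1/k_0)$, while $\alpha+\beta$ is bounded away from zero. Fix $k_0$ so large that $|z|<\eps_0(\alpha+\beta)$ for all these minimizers. For finite $k_1,\dots,k_j\ge k_0$ put
\[ k=(k_1,\dots,k_j,\infty,\dots,\infty),\qquad k'=(k_1,\dots,k_{j-1},\infty,\dots,\infty). \]
By compactness, $\xi(k)\to\xi(k')$ as $k_j\to\infty$.

We also have $\xi(k)<\xi(k')$. Indeed, a minimizer for $k'$ has $z_j=0$, and the function
\[ A_V(v)-\sigma(v)+k\cdot z-\xi(k')\,v(\Gamma) \]
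vanishes there. On the face $z_{j+1}=\dots=z_d=0$, this function differs from $-\phi$ by a Lipschitz function. By Lemma~\ref{lem:inf}, it becomes negative when $z_j$ is slightly increased.

By descending induction on $j$, we get $\xi(k)\in S^{(d-j)}$. In particular $\xi(\infty,\dots,\infty)\in S^{(d)}$.

\subsubsection*{Step 6: End of proof}

Let $\xi=\xi(k)+l\in S$ and $0\le\tau_1<\xi<\tau_2$. By the definition of $\xi(k)$ and~\eqref{eq:bd}, every nonzero $v\in\Omega$ satisfies
\[ A_V(v)+k\cdot z+l\,v(\Gamma)>\sigma(v)+\tau_1v(\Gamma). \]
By compactness and~\eqref{eq:approx}, this remains true with $\frac1mv(\mf i_m)+\eps v(\Gamma)$ in place of $\sigma(v)$, for large $m$ and small $\eps$. Along $\Theta$, the ideal $\mf i_m$ and the divisor $\Gamma$ have toric log resolutions. A general $G$ is transversal to the toric strata, so $\frac12G$ does not affect their multiplier ideal. Hence, along $\Theta$,
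\[ s^k\O_V(-l\Gamma)\subset\cJ\big(V,\ \tfrac12G+(\tau_1+\eps)\Gamma,\ \mf i_m^{1/m}\big). \]

Put $\Delta=\frac1{m'}\Delta'+\tau_1\Gamma$, with $\Delta'\in|m'L|$ general. By Claim~\ref{clm:sec} and~\cite[Prop.~9.2.26]{Laz04}, the last ideal is contained in $\cJ(V,\frac12G+\Delta)$ along $\Theta$. So $v(\cJ(V,\frac12G+\Delta))\le k\cdot z+l\,v(\Gamma)$ for all $v\in\cV$. A rational $v$ close to a minimizer for $\xi(k)$ now satisfies (2).

If $q>2$, multiply $\wb W$ and $V$ by $\P^{q-2}$, pull back $L$ and $\Gamma$, add a hyperplane of $\P^{q-2}$ to $P$, and extend the valuations with weight zero on the affine coordinates of $\P^{q-2}$. Then Step~3 applies to each coefficient of a polynomial in these coordinates. The base ideals are pulled back, so Step~6 is unchanged. \qed

\section{Jumping numbers of prescribed rank}

\subsection{Setup}

Take the data of Proposition~\ref{prp:family}. Fix an integer $\gamma$ such that $S^{(d)}$ meets $(0,\gamma)$. Then choose an integer $\lambda>0$ such that $\lambda H-K_V-L-\gamma P$ is very ample, and a general divisor
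\[ G\in|2(\lambda H-K_V-L-\gamma P)|. \]
Put $N=-K_V-\frac12G$. Then
\begin{equation}\label{eq:N}
N\sim_\Q L+\gamma P-\lambda H\qquad\text{and}\qquad\ell(v)+v(N)=A_V(v)-\tfrac12v(G).
\end{equation}

\subsection{Double covers}

\begin{prp}[Codimension two]\label{prp:cover}
For every $d\ge1$ there is a pair $(X,Z)$ with $\dim X=d+2$ and $\Xi(X,Z)^{(d)}\ne\emptyset$.
\end{prp}

\begin{proof}
Let $q=2$. Let $X$ be the normalization of the affine variety $W=\pi(V^\circ)$ in the double cover of $V$ branched along $G$. We pull back $\eta$, so that $-K_X$ is the pullback of $\pi_*N$. Let $\mf a$ be generated by $H^0(V^\circ,\O(-\Gamma))$. On $V^\circ$ we have $H\sim-\Gamma$ and $N\sim_\Q L+\lambda\Gamma$. In particular, if $\wt v$ is a divisorial valuation over $X$ with restriction $v$, then $\wt v(\mf a)=v(\Gamma)$.

Let $\xi\in S$, and let $\tau_1,\tau_2$ be rational with $\lambda+\dim V<\tau_1<\xi<\tau_2$. Take $\Delta$ and $v_0\in\cV$ from Proposition~\ref{prp:family}(2). By Lemma~\ref{lem:gg}, the ideal $\cJ(V,\frac12G+\Delta)$ is globally generated on $V^\circ$. So it has a section $h$ there with
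\begin{equation}\label{eq:h}
A_V(v_0)+v_0(h)<\sigma(v_0)+\tau_2v_0(\Gamma).
\end{equation}

Write $\Delta=\frac1m\dv(g)+N+(\tau_1-\lambda)\Gamma$ on $V^\circ$. Then $g$ is a section of $-mK_X$. By~\eqref{eq:N}, every $\wt v$ satisfies
\[ \ell(\wt v)+\wt v(h)-\kappa_m(\wt v)-(\tau_1-\lambda)\wt v(\mf a)\ge A_V(v)+v(h)-v(\tfrac12G+\Delta)>0. \]
Thus $h\in\cJ(X,(\tau_1-\lambda)Z)$.

Now let $m$ be arbitrary and let $g$ be any section of $-mK_X$. Its trace $g_1$ and norm $g_2$ are sections of $m\pi_*N$ and $2m\pi_*N$. If $g_i\ne0$, then $\frac1{im}\dv(g_i)+N$ becomes effective on $V^\circ$ after adding a multiple of $\Gamma$. So Proposition~\ref{prp:family}(1) gives
\[ \tfrac1{im}v_0(g_i)\ge\sigma(v_0)+\lambda v_0(\Gamma)-v_0(N). \]
Since $g^2-g_1g+g_2=0$, the right-hand side is also a lower bound for $\kappa_m(\wt v_0)$, where $\wt v_0$ extends $v_0$. By~\eqref{eq:N} and~\eqref{eq:h}, inequality~\eqref{eq:val} fails for $h$, $\wt v_0$ and $t=\tau_2-\lambda$. Thus $h\notin\cJ(X,(\tau_2-\lambda)Z)$.

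Letting $\tau_1,\tau_2$ tend to $\xi$, we see that $\xi-\lambda\in\Xi(X,Z)$ for all large $\xi\in S$. As $S+\Z=S$, the proposition follows.
\end{proof}

\subsection{Cones}

\begin{prp}[Higher codimension]\label{prp:cone}
For all $d\ge1$ and $q\ge2$ there is a pair $(X,Z)$ such that $X$ has rational singularities, $\dim X=d+q+1$, $\dim\Sing X\le d$, and $\Xi(X,Z)^{(d)}\ne\emptyset$.
\end{prp}

\begin{proof}
For an integer $\mu\gg0$, consider the ample \Q-divisor
\[ Q=\tfrac12G+K_V+L+\gamma P+(\mu-\lambda)H\sim_\Q\mu H. \]
Following~\cite{Dem88}, put
\[ \wt X=\Spec_V\bigoplus_{i\ge0}\O_V(\lfloor iQ\rfloor)T^i,\qquad X=\Spec H^0(\wt X,\O_{\wt X}). \]
The morphism $\wt X\to X$ is proper. It contracts the zero section onto $B$ and is an isomorphism elsewhere. Over $V\setminus G$, the variety $\wt X$ is a line bundle. Near $G=\{x=0\}$ it is isomorphic to $\Spec\O_V[T,U]/(xU-T^2)$. Hence $\wt X$ has rational singularities, and $X\setminus B$ is smooth.

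For $i>0$, the sheaves $\O_V(\lfloor iQ\rfloor)$ have no higher cohomology, by Serre vanishing and the choice of $\mu$. Neither has $\O_V$, because $V$ is smooth, projective over $B$, and birational over $B$ to $\P^q\times B$. So $\O_{\wt X}$ has no higher cohomology, and $X$ has rational singularities.

Use the form $\eta\wedge dT/T$ on $X$. By the local description, its divisor on $X\setminus B$ is the pullback of $-N$, while $\dv(T)$ is the pullback of $Q$. So the sections of $-mK_X$ are spanned by the elements $gT^{m\nu}$, $m\nu\in\Z$, for which
\[ \Delta_g:=\tfrac1m\dv(g)+N+\nu Q\ge0. \]
By~\eqref{eq:N},
\begin{equation}\label{eq:class}
N+\nu Q\sim_\Q L+(\gamma-\tau)P+\tau\Gamma,\qquad\text{where }\tau=\lambda-\mu\nu.
\end{equation}

Let $\mf a$ be generated by the elements of degree two. Fix an even integer $i$ with $i\mu>\lambda+\dim V$. Let $\wt v$ be a divisorial valuation over $X$, with restriction $v$ to $\C(V)$, and write $\wt v(T)=v(Q)+\theta$. Then $\theta\ge0$ and $\wt v(\mf a)=2\theta$, because $2Q$ is free. For $h\in H^0(V,\O_V(iQ))$, let $v(h)$ denote its order as a section. By~\eqref{eq:N},
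\begin{multline}\label{eq:cone}
\ell(\wt v)+\wt v(hT^i)-\tfrac1m\wt v(gT^{m\nu})-t\,\wt v(\mf a)\\
=\big[\ell(\wt v)-\ell(v)\big]+\big[A_V(v)+v(h)-v(\tfrac12G+\Delta_g)\big]+(i-\nu-2t)\theta.
\end{multline}
Define an increasing affine function $t(\tau)$ by $\tau=\lambda-\mu(i-2t(\tau))$. It is positive for $\tau\ge0$.

Let $\xi\in S\cap(0,\gamma)$, and let $0<\tau_1<\xi<\tau_2$ be rational. Take $\Delta$ and $v_0$ from Proposition~\ref{prp:family}(2). Add to $\Delta$ a general effective \Q-divisor in the class $(\gamma-\tau_1)P$ with small coefficients. This does not change $\cJ(V,\frac12G+\Delta)$. By~\eqref{eq:class}, we now have $\Delta=\Delta_g$ for some $m$ and $g$, with $\nu=i-2t(\tau_1)$. Since
\[ iQ-K_V-\tfrac12G-\Delta\sim_\Q(i\mu-\lambda+\tau_1)H, \]
Lemma~\ref{lem:gg} provides a section $h$ of $\O_V(iQ)\otimes\cJ(V,\frac12G+\Delta)$ satisfying~\eqref{eq:h}.

For $t<t(\tau_1)$, all three terms on the right of~\eqref{eq:cone} are nonnegative. The second is positive if $v$ is nontrivial, and the third is positive if $\theta>0$. In the remaining case, $\wt v$ is centred at a closed point of $\mathbb G_m$ over $\C(V)$, and the first is positive. Hence $hT^i\in\cJ(X,tZ)$.

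On the other hand, let $\wt v$ be the Gauss extension of $v_0$ with $\theta=\mu v_0(\Gamma)$. For every $m$ and every homogeneous section $gT^{m\nu}$ of $-mK_X$, Proposition~\ref{prp:family}(1) and~\eqref{eq:class} give
\[ v_0(\Delta_g)+\nu\theta\ge\sigma(v_0)+\lambda v_0(\Gamma). \]
So for $t=t(\tau_2)$, the expression~\eqref{eq:cone} is at most $A_V(v_0)+v_0(h)-\sigma(v_0)-\tau_2v_0(\Gamma)<0$. Hence $hT^i\notin\cJ(X,t(\tau_2)Z)$.

Letting $\tau_1,\tau_2$ tend to $\xi$ shows that $t(\xi)\in\Xi(X,Z)$ for all $\xi\in S\cap(0,\gamma)$. By the choice of $\gamma$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Assume first that $r=d+1$. If $d\ge1$, take the pair of Proposition~\ref{prp:cover} when $n=d+2$, and that of Proposition~\ref{prp:cone} when $n\ge d+3$. Its singular locus has dimension at most $d$, and $\Xi(X,Z)$ has rank at least $d+1$. By Theorem~\ref{thm:main}(1), the non-\Q-Cartier locus of $K_X$ has dimension exactly $d$, and the rank is exactly $d+1$.

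If $d=0$, any isolated non-\Q-Gorenstein singularity with any $Z\ne\emptyset$ will do. For $n=2$, take the cone over a curve of genus two with a polarization that is not \Q-linearly proportional to the canonical class. For $n\ge3$, take the cone over $(\P^1\times\P^{n-2},\O(1,n))$, which is toric and so has rational singularities.

In general, put $k=d+1-r$. Take the example for $(n-k,d-k,r)$ and multiply both $X$ and $Z$ by $\A^k$. The limiting multiplier ideals are pulled back from $X$, so the jumping numbers do not change. Rational singularities are preserved, and both dimensions increase by $k$. \qed

\section{Proof of Corollaries}

\subsection*{Proof of Corollary~\ref{cor:tree}}

Let $\mathcal G$ be the graph whose vertices are the special fibres and whose edges are the points of the intersections $E_i\cap E_j\cap F_k$, $i\ne j$. By Zariski's lemma, the kernel of the intersection form on a special fibre $\Phi$ is spanned by $\Phi$. Since $L\cdot\Phi=0$, the equations (B1) can be solved on $\Phi$, and any multiple of $\Phi$ can be added to the solution. Condition (B2) imposes one equation for each edge. So $X$ is balanced if $\mathcal G$ is a forest.

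Fix $x\in\Sigma$ and an analytic branch at $x$ of a curve in $\Sing X$. The monodromy around $x$ acts on the dual graph of the fibre of $f$ over a nearby point of the branch. It inverts no edge, since the two ends of an edge belong to different $E_i$. The orbits of vertices correspond to the special fibres belonging to this branch, and the orbits of edges to the triple points joining them. Thus $\mathcal G$ is the disjoint union of the quotient graphs, taken over all $x$ and all branches. The quotient of a tree by a finite group acting without inversions is a tree. So $X$ is balanced, and Theorem~\ref{thm:three} applies. \qed

\subsection*{Proof of Corollary~\ref{cor:types}}

If $K_X$ is \Q-Cartier and $Z\ne\emptyset$, the order type is $\omega$. All other cases are covered by Theorem~\ref{thm:main}. The last sentence corresponds to $(n,d,r)=(3,1,2)$ and $(4,1,2)$. \qed

\begin{thebibliography}{BdFFU15}

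\bibitem[Bas71]{Bas71} H.~Bass, \emph{Descending chains and the Krull ordinal of commutative Noetherian rings}, J. Pure Appl. Algebra \textbf{1} (1971), 347--360.

\bibitem[BdFFU15]{BdFFU15} S.~Boucksom, T.~de Fernex, C.~Favre, and S.~Urbinati, \emph{Valuation spaces and multiplier ideals on singular varieties}, Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser., vol.~417, Cambridge Univ. Press, 2015, 29--51.

\bibitem[dFH09]{dFH09} T.~de Fernex and C.~D. Hacon, \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[Dem88]{Dem88} M.~Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours, vol.~37, Hermann, 1988, 35--68.

\bibitem[ELSV04]{ELSV04} L.~Ein, R.~Lazarsfeld, K.~E. Smith, and D.~Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004), 469--506.

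\bibitem[Gra16]{Gra16} P.~Graf, \emph{The jumping coefficients of non-\Q-Gorenstein multiplier ideals}, J. Algebra \textbf{450} (2016), 323--348; arXiv:1410.5091.

\bibitem[GS18]{GS18} P.~Graf and K.~Schwede, \emph{Discreteness of $F$-jumping numbers at isolated non-\Q-Gorenstein points}, Proc. Amer. Math. Soc. \textbf{146} (2018), 473--487.

\bibitem[Gul73]{Gul73} T.~H. Gulliksen, \emph{A theory of length for Noetherian modules}, J. Pure Appl. Algebra \textbf{3} (1973), 159--170.

\bibitem[HU26]{HU26} C.~Hacon and S.~Urbinati, \emph{Weil divisors and accumulating jumping numbers}, arXiv:2612.15378.

\bibitem[KS19]{KS19} D.~Kim and H.~Seo, \emph{Jumping numbers of analytic multiplier ideals}, with an appendix by S.~Boucksom, arXiv:1908.02474.

\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud., vol.~166, Princeton Univ. Press, 2007.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

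\bibitem[Les15]{Les15} J.~Lesieutre, \emph{A pathology of asymptotic multiplicity in the relative setting}, arXiv:1502.03019.

\bibitem[Roc70]{Roc70} R.~T. Rockafellar, \emph{Convex analysis}, Princeton Univ. Press, 1970.

\bibitem[Urb12]{Urb12} S.~Urbinati, \emph{Discrepancies of non-\Q-Gorenstein varieties}, Michigan Math. J. \textbf{61} (2012), 265--277.

\end{thebibliography}

\end{document}
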